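# Abelian covers are Catalan covers: a short proof in arity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Guruswami and Putterman proved that in a 3-partite 3-uniform hypergraph every Abelian cover is a Catalan cover. Consequently, linearly many edges force a Catalan cover. We give a one-page proof using a minimal counterexample and one commutator identity. The argument extends directly to Mal'tsev relations, which gives their application to constraint satisfaction without Catalan polymorphisms. We also give a short proof that the statement fails in arity four.

## 1. Introduction

Let $V=V_1\sqcup\dots\sqcup V_r$ be a finite nonempty set, and let $E\subseteq V_1\times\dots\times V_r$ be a set of edges. Write $\mathbf 1_e\in\mathbb Z^V$ for the incidence vector of $e$.

A *stack* is a finite sequence of edges, with repetitions allowed, written as the rows of an array. It *reduces to* $e^*=(v_1,\dots,v_r)$ if, for every $i$, column $i$ can be turned into the single letter $v_i$ by repeatedly deleting two adjacent equal letters.

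Following [1], a set $C\subseteq E$ with a distinguished edge $e^*\in C$ is

- an *Abelian cover* if $\mathbf 1_{e^*}$ is an integer combination of the vectors $\mathbf 1_e$ with $e\in C\setminus\{e^*\}$;
- a *Catalan cover* if some stack of edges from $C\setminus\{e^*\}$ reduces to $e^*$.

Every Catalan cover is Abelian, as one sees by giving the rows of the stack alternating signs. The main theorem of Brakensiek, Guruswami and Putterman is the converse in arity at most three.

**Theorem 1** ([1, Theorem 1.2]). *Let $r\le 3$.*

*(a) Every Abelian cover is a Catalan cover, with the same distinguished edge.*

*(b) If $|E|\ge 4|V|$, then $E$ contains a Catalan cover.*

The statement in [1] leaves the constant in (b) unspecified. Their lattice bound gives a constant below $1.8$, which we recover at the end of Section 2.

### Previous work

To my knowledge, the only previous proof of Theorem 1 is the one in [1, Sections 3–4]. It encodes stacks in a group and passes to a quotient by a normal "label subgroup". It then builds an auxiliary multigraph from two equivalence relations and uses a spanning forest to obtain free generators for its fundamental groups. It finishes with a version of the Hurewicz theorem and a decomposition of integer circulations into cycles.

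Combining Theorem 1 with the Catalan polymorphisms of Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlström [2], the authors of [1] show that ternary relations with a Mal'tsev extension have linear non-redundancy. They also show that (a) fails for $r=4$, improving an example with $r=6$ implicit in [2].

### What is new

The contribution is the proofs.

1. Section 2 proves Theorem 1 from scratch. It keeps the group encoding and a standard commutator identity. The rest of the machinery above is replaced by one move that shortens a counterexample.
2. Section 3 runs the same argument for an arbitrary Mal'tsev operation, so the application no longer depends on [2].
3. Section 4 verifies the arity-four example of [1] by a sign computation with two $4\times4$ matrices. The original proof uses a free nilpotent group, a $4\times 6$ matrix invariant and 21 case checks.

Sections 3 and 4 are not needed for Theorem 1.

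The commutator identity in Step 3 below is standard for subdirect products; see [3, Section 3] and [1, Section 4.2]. The move in Step 1 is modelled on the cancellation of dipoles in edge-coloured graphs [4]. No result from these papers is assumed.

## 2. Proof of Theorem 1

We consider finite lists of triples, called *rows*, with repetitions allowed. Two lists *match in column $i$* if their $i$th entries form the same multiset. They *match* if they match in all three columns. A star $*$ stands for an unspecified entry.

**Lemma 2.** *Let $K$ be a subgroup of a product of groups $G_1\times G_2\times G_3$, and let $P,Q$ be matching lists of elements of this product. Suppose that all their rows lie in $K$, except possibly one row $t$ of $Q$. Then $t\in K$.*

*Proof.* Take a counterexample with the fewest rows. After multiplying all rows by the inverse of one row of $P$, we may assume that $P$ contains $(1,1,1)$.

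**Step 1. No nonempty proper sublists $P'\subset P$ and $Q'\subset Q$ match in two columns.**

Suppose they match in, say, columns 1 and 2. Then so do their complements, so we may assume that $t$ is not in $Q'$.

If $P'$ and $Q'$ also matched in column 3, deleting them would give a smaller counterexample. So some value occurs more often in column 3 of $Q'$ than in column 3 of $P'$. Since $P$ and $Q$ match, there are therefore rows $q\in Q'$ and $p\in P\setminus P'$ with the same third entry.

Multiply every row of $P'$ and $Q'$ on the right by
$$q^{-1}p=(*,*,1)\in K .$$
These rows stay in $K$, and $t$ is untouched. The full lists still match, because column 3 is unchanged and $P',Q'$ still match in columns 1 and 2. But $q$ has become $p$. Deleting this common row from both lists gives a smaller counterexample, a contradiction.

**Step 2. For every entry $x$ of column 1, $K$ contains an element $(x,1,*)$. The same holds for every ordered pair of distinct columns.**

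Put
$$X=\{x:(x,1,*)\in K\},\qquad Y=\{y:(1,y,*)\in K\}.$$
These are subgroups of $G_1$ and $G_2$. Every $(x,y,z)\in K$ satisfies
$$x\in X\iff y\in Y, \tag{1}$$
as one sees by dividing it by $(x,1,*)$ or by $(1,y,*)$.

Hence $P$ has as many first entries in $X$ as second entries in $Y$. The same is true of $Q$, since the lists match. All rows of $Q$ other than $t$ satisfy (1), so $t$ satisfies it too.

The rows with first entry in $X$ are thus exactly the rows with second entry in $Y$. They form sublists of $P$ and $Q$ that match in columns 1 and 2. These sublists are nonempty because $P$ contains $(1,1,1)$. By Step 1 they are all of $P$ and $Q$. The other pairs of columns are symmetric.

**Step 3. The row $t$ lies in $K$.**

Let $A_i\le G_i$ be generated by the entries of column $i$, and let $A=A_1\times A_2\times A_3$. For $x,x'\in A_1$, Step 2 gives elements $(x,1,*)$ and $(x',*,1)$ of $K$. Their commutator is
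$$([x,x'],1,1).$$
The same applies to the other two columns, so $K$ contains the commutator subgroup $[A,A]$.

Since the lists match, the product of the rows of $Q$ equals the product of the rows of $P$ modulo $[A,A]$. It therefore lies in $K$. All its factors other than $t$ lie in $K$, so $t\in K$, a contradiction. $\square$

**Proof of Theorem 1(a).** Assume $r=3$. (For $r<3$, duplicate a column and ignore the copies at the end.) Suppose
$$\mathbf 1_{e^*}=\sum_{e\in C\setminus\{e^*\}}\alpha_e\mathbf 1_e,\qquad \alpha_e\in\mathbb Z. \tag{2}$$
Let $P$ contain $\alpha_e$ copies of each $e$ with $\alpha_e>0$. Let $Q$ contain $e^*$ and $-\alpha_e$ copies of each $e$ with $\alpha_e<0$. Equation (2) says exactly that $P$ and $Q$ match.

Let $G_i=\langle V_i\mid v^2=1\text{ for all }v\in V_i\rangle$. Regard edges as elements of $G_1\times G_2\times G_3$, which is the Catalan group of [1], and let $K$ be the subgroup generated by $C\setminus\{e^*\}$. Lemma 2 gives $e^*\in K$. Edges are involutions, so
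$$e^*=e_1e_2\cdots e_\ell\qquad\text{for some }e_1,\dots,e_\ell\in C\setminus\{e^*\}.$$

The stack $e_1,\dots,e_\ell$ reduces to $e^*$, because a word that equals a letter in $G_i$ cancels down to that letter. This is the usual normal form for free products. To check it, let each $v\in V_i$ act on words without equal adjacent letters by deleting an initial $v$ if there is one, and prepending $v$ otherwise. These maps are involutions, so they define an action of $G_i$. Acting with a word on the empty word carries out its cancellations. $\square$

**Proof of Theorem 1(b).** We use the standard pigeonhole argument for subset sums. Write $|V|=n$ and $|E|=cn$, where $c\ge4$. By the AM–GM inequality, the number of distinct vectors $\sum_{e\in F}\mathbf 1_e$ with $F\subseteq E$ is at most
$$\prod_{v\in V}(1+\deg v)\le(1+3c)^n<2^{cn}.$$
So two different subsets have the same sum. Their symmetric difference, with any of its edges distinguished, is an Abelian cover. By (a) it is a Catalan cover. $\square$

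This completes the proof of Theorem 1.

**Remark on the constant.** To get the sharper constant, replace the pigeonhole argument by the lattice argument of [1, Section 2], which runs as follows. Let $d\le|V|$ be the rank of the edge–vertex incidence matrix, and choose a nonsingular $d\times d$ submatrix $B$. Restriction to the columns of $B$ is injective on the row space. By Hadamard's inequality, the rows of $B$ generate a subgroup of $\mathbb Z^d$ of index $|\det B|\le r^{d/2}$. If there is no Abelian cover, adding each further restricted row at least halves the index. Hence $|E|\le(1+\tfrac12\log_2r)\,d$, which is less than $1.8|V|$ for $r\le3$.

## 3. Mal'tsev relations

A *Mal'tsev operation* on a set $M$ is a map $m:M^3\to M$ with $m(x,y,y)=m(y,y,x)=x$. We apply it to rows coordinatewise.

**Lemma 3.** *Let $S\subseteq M^3$ be closed under a Mal'tsev operation $m$, where $M$ may be infinite. Let $P,Q$ be matching lists whose rows all lie in $S$, except possibly one row $t$ of $Q$. Then $t\in S$.*

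*Proof.* Take a smallest counterexample, with $k\ge2$ rows in each list. Fix a row $o=(o_1,o_2,o_3)$ of $P$ to play the role of $(1,1,1)$.

Step 1 goes through with $s\mapsto m(s,q,p)$ in place of $s\mapsto sq^{-1}p$. This map preserves $S$, acts column by column, fixes column 3, and sends $q$ to $p$.

Step 2 goes through with the sets $X=\{x:(x,o_2,*)\in S\}$ and $Y=\{y:(o_1,y,*)\in S\}$. Here (1) follows from
$$m\big((x,y,z),(x,o_2,*),o\big)=(o_1,y,*)$$
and its mirror image. So every entry $x$ of column 1 extends to rows $(x,o_2,*)$ and $(x,*,o_3)$ of $S$, and likewise for the other columns.

We replace Step 3 by an argument in the style of commutator theory for general algebras [5]. Write $s+s'=m(s,o,s')$, bracket sums from the left, and put
$$f(s_1,\dots,s_k;\,s'_1,\dots,s'_{k-1})=m(s_1+\dots+s_k,\ s'_1+\dots+s'_{k-1},\ o).$$
The map $f$ preserves $S$ and acts column by column. Call the entry $o_i$ in column $i$ *blank*. Blanks are neutral for $+$, which gives two rules:

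- **(i)** A column that is blank, except possibly for two equal entries on opposite sides of the semicolon, has blank value.
- **(ii)** A column that is blank except for one entry $x$ to the left of the semicolon has value $x$.

Evaluate $f$ with $P$ on the left and the rows of $Q$ other than $t$ on the right. The value lies in $S$. In column $i$, all entries but one copy of $t_i$ on the left can be grouped into equal pairs across the semicolon. Replace these pairs by blanks, one pair at a time. By (ii), the final value is $t$. So it suffices to show that each replacement keeps the value in $S$.

Say we blank a pair of entries $x$ in column 1, and the value of that column changes from $a$ to $a'$. Extend the current column 1 to an auxiliary array of rows of $S$. Use the same row $(x,o_2,*)$ for both paired entries, and a row $(u,*,o_3)$ for each other entry $u$. By (i), applying $f$ gives a row $(a,b,o_3)\in S$.

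Now replace the two chosen rows by $o$. Column 2 is unchanged, so applying $f$ gives $(a',b,o_3)\in S$. Hence, whenever $(a,y,z)\in S$,
$$(a',y,z)=m\big((a,y,z),(a,b,o_3),(a',b,o_3)\big)\in S .$$
Thus $t\in S$, a contradiction. $\square$

A relation $R\subseteq D^3$ has a *Mal'tsev extension* if $R=S\cap D^3$ for some $M\supseteq D$ and some $S$ as in Lemma 3. The extension is *Abelian* if $M$ is an Abelian group and $S$ is a coset in $M^3$. The *non-redundancy* $\operatorname{NRD}(R,n)$ is the largest number of $R$-constraints on $n$ variables such that none is implied by the others.

**Corollary 4** ([1, Corollary 1.8]). *If $D$ is finite and $R\subseteq D^3$ has a possibly infinite Mal'tsev extension, then $R$ has a finite Abelian extension and $\operatorname{NRD}(R,n)<12n$.*

*Proof.* Identify $D$ with the standard basis of $\mathbb Z^D$, and let $T\le(\mathbb Z^D)^3$ be generated by $R$. Any $t\in T\cap D^3$ gives matching lists as in (2), so $t\in R$ by Lemma 3. Thus $T\cap D^3=R$.

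The finitely generated Abelian group $L=(\mathbb Z^D)^3/T$ satisfies $\bigcap_{N\ge1}NL=0$. Choose $N\ge2$ so that none of the finitely many triples in $D^3\setminus R$ maps into $NL$. Reducing $T$ modulo $N$ gives an extension of $R$ over $(\mathbb Z/N)^D$.

Finally, view constraints on $n$ variables as edges on three disjoint copies of the variable set. By the proof of Theorem 1(b), any $12n$ of them contain an Abelian cover. Every assignment sends the two associated lists to matching lists in $D^3$. By Lemma 3, the distinguished constraint is implied by the others. $\square$

## 4. Failure in arity four

We use the hypergraph found in [1]. The use of a Pauli-type group goes back to [2], and the sign argument follows the pattern of Greenberger–Horne–Zeilinger paradoxes such as those in [6].

**Theorem 5** ([1, Theorem 1.3]). *On four disjoint copies of $\{0,1,2,3\}$, the hypergraph with edges*
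$$
\begin{array}{llll}
p_0=0000,&p_1=1111,&p_2=2222,&p_3=3333,\\
q_0=0123,&q_1=1032,&q_2=2301,&q_3=3210
\end{array}
$$
*has an Abelian cover but no Catalan cover.*

*Proof.* Number the columns $0,\dots,3$. Entry $j$ of $q_b$ is $b\oplus j$, where $\oplus$ is bitwise addition. The relation
$$\sum_a\mathbf 1_{p_a}-\sum_b\mathbf 1_{q_b}=0 \tag{3}$$
gives an Abelian cover. For all $a,b$, vertex $a$ in column $a\oplus b$ lies only in $p_a$ and $q_b$. So every integer relation among the edges is a multiple of (3).

Let $U_0=I$, let $U_1=\operatorname{diag}(1,i,-1,-i)$, let $U_2$ be the cyclic shift matrix with $U_1U_2=iU_2U_1$, and let $U_3=(U_1U_2)^{-1}$. In the group these matrices generate, $gh=c(g,h)\,hg$, where $c(g,h)$ is a fourth root of unity and is multiplicative in each argument. For an edge $e=(v_0,v_1,v_2,v_3)$ put
$$U(e)=U_{v_0}\otimes U_{v_1}\otimes U_{v_2}\otimes U_{v_3}.$$

These eight matrices commute. Indeed, interchanging two of them produces a scalar, which we compute as follows.

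- For $p_a,p_b$ it is $c(U_a,U_b)^4=1$.
- For $p_a,q_b$ it is $c(U_a,U_0U_1U_2U_3)=c(U_a,I)=1$.
- For $q_a,q_b$ with $a\ne b$, columns $j$ and $j\oplus a\oplus b$ contribute inverse factors, so it is $1$.

Since $U_1U_2U_3=I$ and $U_3U_2=-iU_2U_3$, we have
$$
\begin{aligned}
\prod_aU(p_a)&=I,\\
\prod_bU(q_b)&=U_1U_2U_3\otimes U_1U_3U_2\otimes U_2U_3U_1\otimes U_3U_2U_1=(-i)^2I=-I.
\end{aligned}
\tag{4}
$$

Suppose that a stack $e_1,\dots,e_\ell$ reduces to an edge $e^*$ not occurring in it. Each cancellation removes an odd and an even position and preserves the parity of all other positions. Therefore
$$\mathbf 1_{e^*}=\mathbf 1_{e_1}-\mathbf 1_{e_2}+\dots+\mathbf 1_{e_\ell},\qquad
U(e^*)=U(e_1)U(e_2)^{-1}\cdots U(e_\ell).$$
The first equation is $\pm1$ times relation (3), because $e^*$ occurs in it only once. Since the matrices commute, the second equation then says $\prod_aU(p_a)=\prod_bU(q_b)$. This contradicts (4). $\square$
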